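\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic enumeration of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris, Moscatiello and Spiga gave two bounds on the number of Cayley graphs on a group $R$ having an automorphism outside $R$ that normalises a given normal subgroup of $R$. We give a short, self-contained proof of stronger forms of both bounds. The idea is that a random automorphism, restricted to a small set of vertices, already imposes many conditions on the connection set.

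The same argument works without a normal subgroup. It shows that, outside the two known exceptional families, the proportion of Cayley graphs on $R$ that are not graphical regular representations is exponentially small in $|R|$. The classification of finite simple groups is not used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, groups and graphs are finite. Loops are allowed; they have no effect on the automorphisms of the graphs below.

\begin{definition}
For an inverse-closed subset $S$ of a group $R$, the \emph{Cayley graph} $\Gamma(R,S)$ has vertex set $R$, with $x$ adjacent to $y$ when $xy^{-1}\in S$. Acting by right multiplication, $R$ is a subgroup of $\Aut(\Gamma(R,S))$. When the two groups coincide, $\Gamma(R,S)$ is a \emph{graphical regular representation} (GRR) of $R$.
\end{definition}

\begin{definition}\label{def:exc}
A group $R$ is \emph{generalised dicyclic} if it has an abelian subgroup $A$ of index $2$ and exponent greater than $2$, and an element $y\in R\setminus A$ of order $4$ with $y^{-1}ay=a^{-1}$ for all $a\in A$. We call $R$ \emph{exceptional} if it is generalised dicyclic, or abelian of exponent greater than $2$.
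\end{definition}

By a theorem completed by Godsil~\cite{God}, the groups without a GRR are the exceptional groups and thirteen others. Babai, Godsil, Imrich and Lov\'asz conjectured that almost every Cayley graph on a large non-exceptional group is a GRR~\cite{BaGo}. Morris and Spiga~\cite{MS} settled the analogue for digraphs. For graphs, Spiga~\cite{Sp1} treated the automorphisms normalising $R$, and Morris, Moscatiello and Spiga~\cite{MMS} treated those normalising a normal subgroup $N$ of $R$. Building on these papers and on~\cite{Sp2}, Xia and Zheng~\cite{XZ} proved the conjecture.

The two main theorems of~\cite{MMS} have separate proofs there. The first analyses, case by case, how an automorphism can act on a coset of $N$, and uses Li's classification of the primitive groups with an abelian regular subgroup. The second counts common neighbours in cosets. Both rely on~\cite{Sp1}. Our purpose is to obtain both theorems, in the following stronger forms, from one elementary count.

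\begin{theorem}\label{main1}
Let $N$ be a non-identity proper normal subgroup of a group $R$. If $R$ is not exceptional, then
$$\{S\subseteq R\mid S=S^{-1},\ \exists f\in \norm{\Aut(\Gamma(R,S))}{N}\text{ with }f\ne 1\text{ and }1^f=1\}$$
has cardinality at most $2^{\mathbf{c}(R)-\frac{|N|}{64}+2\log_2|R|+(\log_2|N|)^2}$. The same bound holds for every $R$ if we also require $R=\norm{\Aut(\Gamma(R,S))}{R}$.
\end{theorem}

\begin{theorem}\label{main2}
Let $N$ be a non-identity proper normal subgroup of a group $R$. If $R$ is not exceptional, then
$$\{S\subseteq R\mid S=S^{-1},\ \exists f\in \norm{\Aut(\Gamma(R,S))}{N}\text{ with }f\ne 1,\ 1^f=1\text{ and }(xN)^f=xN\ \forall x\in R\}$$
has cardinality at most $2^{\mathbf{c}(R)-\frac{|R|}{384}+(\log_2|R|)^2}$. The same bound holds for every $R$ if we also require $R=\norm{\Aut(\Gamma(R,S))}{R}$.
\end{theorem}

Here $2^{\mathbf c(R)}$ is the number of inverse-closed subsets of $R$. The bounds for the same sets in~\cite[Theorems~1.5 and~1.6]{MMS} are
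$$2^{\mathbf{c}(R)-\frac{|N|}{96}+2\log_2|R|+(\log_2|R|)^2+3}\qquad\text{and}\qquad 2^{\mathbf{c}(R)-\frac{|R|}{192|N|}+(\log_2|R|)^2+3}.$$
Since $2\le|N|\le |R|$, these follow from ours for groups of every order, and hence so does~\cite[Corollary~1.7]{MMS}. A third application of the count proves the whole conjecture.

\begin{theorem}\label{main3}
If $R$ is not exceptional, then the number of inverse-closed subsets $S$ of $R$ for which $\Gamma(R,S)$ is not a GRR is at most $2^{\mathbf c(R)-\frac{|R|}{75}+3(\sqrt{|R|}+1)\log_2|R|}$.
\end{theorem}

The saving in the exponent is linear in $|R|$, whereas in~\cite{XZ} it has order $|R|^{0.499}/(\log_2|R|)^3$. For large $|R|$, Theorem~\ref{main3} is stronger than the other two; the subgroup $N$ is needed only to get their explicit bounds for all orders.

To explain the method, we recall the closest earlier result. Extending an observation of Babai on digraphs, Spiga~\cite[Theorem~1.9]{Sp2} showed that a \emph{fixed} permutation group $G>R$, with $R$ not exceptional, preserves at most $2^{\mathbf c(R)-|R|/96}$ Cayley graphs on $R$. The difficulty lies in summing over $G$. (For the related McKay--Praeger conjecture, Su and Xia~\cite{SX} obtain exponential bounds by counting orbital partitions, using the classification of finite simple groups.) We avoid this sum. If an automorphism $f$ is known on $X\cup Y$, then we know that
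$$xy^{-1}\in S\iff x^f(y^f)^{-1}\in S\qquad(x\in X,\ y\in Y).$$
This gives a condition on $S$ for each element of $XY^{-1}$, a set that can be far larger than $X\cup Y$. It therefore suffices to sum over the restrictions of $f$ to $X\cup Y$, provided that a fixed proportion of the conditions are nontrivial.

Section~\ref{sec:inversion} supplies this proportion. Section~\ref{sec:large} contains the count and the proof of Theorem~\ref{main1}, and Section~\ref{sec:small} proves Theorems~\ref{main2} and~\ref{main3}. None of the results cited above is used in the proofs.

\subsection{General notation}

We write $x^f$ for the image of $x$ under a permutation $f$; conjugates are always written out in full. We identify $t\in R$ with the permutation $\rho_t\colon x\mapsto xt$ of $R$. For $G\le\Sym(R)$, the stabiliser of the point $1$ is $G_1$.

\begin{notation}
An \emph{inverse class} of $R$ is a set $\{x,x^{-1}\}$ with $x\in R$, and $\mathbf c(R)$ is the number of inverse classes. For $R\le M\le\Sym(R)$, we put
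$$\mathcal S(M):=\{S\subseteq R\mid S=S^{-1},\ M_1\cap\Aut(\Gamma(R,S))\ne1\}.$$
\end{notation}

\begin{remark}\label{rem:aut}
A group $N$ can be generated by at most $\log_2|N|$ elements, so $|\Aut(N)|\le 2^{(\log_2|N|)^2}$.
\end{remark}

\begin{remark}\label{rem:exc}
An exceptional group $R$ has a non-identity automorphism preserving every inverse class. In the abelian case take inversion. In the generalised dicyclic case take $a\mapsto a$ and $ay\mapsto ay^{-1}=(ay)^{-1}$, for $a\in A$. Hence $R<\norm{\Aut(\Gamma(R,S))}{R}$ for every inverse-closed $S$. The final assertions of Theorems~\ref{main1} and~\ref{main2} thus concern the empty set when $R$ is exceptional, and we need only prove these theorems for non-exceptional groups.
\end{remark}

\section{Stabilisers that fix or invert most group elements}\label{sec:inversion}

We start with the standard correspondence between orbitals and suborbits, in probabilistic form.

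\begin{lemma}\label{lem:uniform}
Let $R\le G\le\Sym(R)$ and let $x,y\in R$. If $f$ is uniformly distributed on $G$, then $x^f(y^f)^{-1}$ is uniformly distributed on the orbit $(xy^{-1})^{G_1}$.
\end{lemma}

\begin{proof}
Since $R$ is regular, there is a unique factorisation $\rho_yf=h\rho_t$ with $h\in G_1$ and $t\in R$, and $h$ is uniformly distributed on $G_1$. Evaluating at $1$ and at $xy^{-1}$ gives $y^f=t$ and $x^f=(xy^{-1})^ht$. So $x^f(y^f)^{-1}=(xy^{-1})^h$.
\end{proof}

In particular,
\begin{equation}\label{eq:basic}
(xy)^f(y^f)^{-1}\in x^{G_1}\qquad\text{for all }x,y\in R\text{ and }f\in G.
\end{equation}

The next proposition contains all the group theory that we need. The case $D=R$ is due to Byrne, Donner and Sibley~\cite{BDS}, and the computation behind~\eqref{eq:conj} appears in treatments of that case; see~\cite[Theorem~3.2]{AM} and~\cite{DHKM}. The last paragraph of the proof is the classical argument on automorphisms inverting more than three quarters of a group; see~\cite{LM}.

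\begin{proposition}\label{prop:eighth}
Let $R<G\le\Sym(R)$ and let $D:=\{x\in R\mid x^{G_1}\subseteq\{x,x^{-1}\}\}$. If $|R\setminus D|<|R|/8$, then $R$ is exceptional.
\end{proposition}

\begin{proof}
Write $D=L\cup J$, where
$$L:=\{x\in R\mid x^{G_1}=\{x\}\},\qquad J:=\{x\in R\mid x^{G_1}=\{x,x^{-1}\}\}.$$
By~\eqref{eq:basic}, $L$ is a subgroup of $R$, and it is proper because $G_1\ne1$. So $D\setminus L$ is not empty. Its elements have order greater than $2$, so we are done if $R$ is abelian. Assume that $R$ is not abelian.

For $z\in J$, the elements of $G_1$ that do not map $z$ to $z^{-1}$ form either the empty set or a proper subgroup. No group is a union of two proper subgroups, so any two elements of $J$ are mapped to their inverses by a common $f\in G_1$. Thus~\eqref{eq:basic} gives
\begin{equation}\label{eq:conj}
y^{-1}x^{-1}y\in x^{G_1}\qquad\text{whenever }y,\,xy\in J.
\end{equation}
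We shall find a subgroup $A$ of index $2$ in $R$ and an element $y\in R\setminus A$, with $y^2\neq1$, such that
\begin{equation}\label{eq:goal}
y^{-1}ay=a^{-1}\qquad\text{whenever }a\in A\text{ and }ay\in D.
\end{equation}

\smallskip
\noindent\textsc{Case $D\ne J$.} Choose $x\in D\setminus J$, so that $x\in L$ and $x^2\ne1$. Let $C:=\cent Rx$ and $I:=\{y\in R\mid y^{-1}xy=x^{-1}\}$. Then $I$ is empty or a coset of $C$, and $I\cap C=\emptyset$. If $y\in D\cap x^{-1}D$ and $y\notin L$, then $y,xy\in D\setminus L\subseteq J$, so $y\in I$ by~\eqref{eq:conj}. Hence fewer than $|R|/4$ elements lie outside $L\cup I$.

Suppose that $|R:L|\ge3$. Then $|I|>3|R|/4-|R|/3>|R|/3$, so $|R:C|=2$. Now $|C\setminus L|<|R|/4=|C|/2$ forces $C\le L$, a contradiction. Therefore $A:=L$ has index $2$, and by~\eqref{eq:conj} any $y\in D\setminus L$ satisfies~\eqref{eq:goal}.

\smallskip
\noindent\textsc{Case $D=J$.} For $x\in D$, the normaliser in $R$ of the set $\{x,x^{-1}\}$ contains $D\cap x^{-1}D$, by~\eqref{eq:conj}. It has more than $|R|/2$ elements, so it equals $R$. Thus every conjugate of an element $x\in D$ is $x$ or $x^{-1}$.

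As $|D|>|R|/2$, we can choose a non-central $x\in D$. Then $x^2\ne1$ and $A:=\cent Rx$ has index $2$. For every $z\in D\setminus A$, the elements $x$ and $z$ invert each other by conjugation, so
$$z^2=(x^{-1}z^{-1}x)z=x^{-1}(z^{-1}xz)=x^{-2}.$$
Take any $y\in D\setminus A$; then $y^2\ne1$. If $a\in A$ and $ay\in D$, then $(ay)^2=x^{-2}=y^2$, which gives~\eqref{eq:goal}.

\smallskip
In both cases, $T:=\{a\in A\mid y^{-1}ay=a^{-1}\}$ satisfies $|A\setminus T|<|R|/8=|A|/4$. If $a,a',aa'\in T$, then $a$ and $a'$ commute. So each $a\in T$ centralises $T\cap a^{-1}T$, which has more than $|A|/2$ elements, and hence $a$ is central in $A$. As $T$ generates $A$, it follows that $A$ is abelian and $T=A$. The element $y^2\in A$ is both centralised and inverted by $y$, so $y$ has order $4$. Finally, $A$ has exponent greater than $2$ because $R$ is not abelian. Thus $R$ is generalised dicyclic.
\end{proof}

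\begin{corollary}\label{cor:sixteenth}
Let $R<G\le\Sym(R)$, with $R$ not exceptional. Choose $x$ uniformly from $R$, and then $x'$ uniformly from $x^{G_1}$. Then $x'\notin\{x,x^{-1}\}$ with probability at least $1/16$.
\end{corollary}

\begin{proof}
Let $D$ be as above. Given $x\notin D$, the event has probability at least $1/3$, and at least $1/2$ if $|x^{G_1}|\ne3$. If $|D|\le|R|/2$, the total probability is therefore at least $1/6$.

If $|D|>|R|/2$, then no $G_1$-orbit has size $3$, as in~\cite[Lemma~2.1]{Sp2}. Indeed, each $x\in R$ is a product $uv$ with $u,v\in D$. The stabiliser $K$ of $v$ in $G_1$ has index at most $2$, and $x^K\subseteq\{uv,u^{-1}v\}$ by~\eqref{eq:basic}. So $x$ is fixed by a subgroup whose index in $G_1$ divides $4$, and $|x^{G_1}|$ divides $4$. By Proposition~\ref{prop:eighth}, the total probability is at least $\frac18\cdot\frac12$.
\end{proof}

\section{Groups in which the normal subgroup is large}\label{sec:large}

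All three theorems come from the following count, with different choices of $M$, $X$ and $Y$.

\begin{proposition}\label{prop:count}
Let $R\le M\le\Sym(R)$, with $R$ not exceptional, and let $X,Y\subseteq R$. Suppose that, for each $g\in R$, the elements of $M_1$ have at most $m$ distinct restrictions to $gX\cup Y$. Then
$$|\mathcal S(M)|\le m\,|R|\cdot 2^{\mathbf c(R)-\frac{|XY^{-1}|}{64}}.$$
\end{proposition}

\begin{proof}
Let $W:=XY^{-1}$. For each $w\in W$, fix once and for all $x_w\in X$ and $y_w\in Y$ with $w=x_wy_w^{-1}$. For $g\in R$ and $f\in M$, define
$$\varphi_{g,f}\colon gW\to R,\qquad gw\mapsto (gx_w)^f\bigl((y_w)^f\bigr)^{-1}.$$
This map is unchanged when $f$ is replaced by $f\rho_t$ with $t\in R$, so it arises from some $f\in M_1$. It depends only on $g$ and on the restriction of $f$ to $gX\cup Y$. Hence there are at most $m|R|$ such maps. Call one of them, $\varphi$, \emph{restrictive} if $\varphi(z)\notin\{z,z^{-1}\}$ for at least $|W|/16$ elements $z$ of its domain. Say that $S$ \emph{obeys} $\varphi$ if $z\in S\iff\varphi(z)\in S$ for all $z$ in the domain.

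We first show that every $S\in\mathcal S(M)$ obeys a restrictive map. Let $G:=M\cap\Aut(\Gamma(R,S))$, so that $R<G$. Since $G$ preserves adjacency, $S$ obeys $\varphi_{g,f}$ for all $g\in R$ and $f\in G$. Choose $g\in R$ and $f\in G$ uniformly and independently. For each $w\in W$, the element $gw$ is uniform on $R$ and, given $g$, its image under $\varphi_{g,f}$ is uniform on $(gw)^{G_1}$, by Lemma~\ref{lem:uniform}. By Corollary~\ref{cor:sixteenth}, the expected number of $z\in gW$ with $\varphi_{g,f}(z)\notin\{z,z^{-1}\}$ is at least $|W|/16$. So some choice of $g$ and $f$ gives a restrictive map.

Now fix a restrictive map $\varphi$. Form a graph on the $\mathbf c(R)$ inverse classes by joining the class of $z$ to the class of $\varphi(z)$ whenever these differ. Each class has at most two elements, so at least $|W|/32$ vertices are not isolated. The graph therefore has at most $\mathbf c(R)-|W|/64$ components. An inverse-closed set obeying $\varphi$ contains all or none of the classes in each component, so there are at most $2^{\mathbf c(R)-|W|/64}$ such sets. Summing over $\varphi$ completes the proof.
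\end{proof}

A normal subgroup $N$ of $R$ reduces the number of restrictions, through an identity also used in~\cite{MMS}. If $f\in\norm{\Sym(R)}N$, then there is $\alpha\in\Aut(N)$ with $\rho_nf=f\rho_{n^\alpha}$ for all $n\in N$, that is,
\begin{equation}\label{eq:coset}
(xn)^f=x^fn^\alpha\qquad\text{for all }x\in R\text{ and }n\in N.
\end{equation}
So $\alpha$ and the image of one point of a coset of $N$ determine $f$ on that coset.

\begin{proof}[Proof of Theorem~\ref{main1}]
By Remark~\ref{rem:exc}, we may assume that $R$ is not exceptional. The set to be bounded is $\mathcal S(M)$, where $M:=\norm{\Sym(R)}N\ge R$. Take $X:=N$ and $Y:=\{1\}$. By~\eqref{eq:coset} and Remark~\ref{rem:aut}, Proposition~\ref{prop:count} applies with $m=|R|\,2^{(\log_2|N|)^2}$, and it gives the stated bound.
\end{proof}

\section{Groups in which the normal subgroup is small or trivial}\label{sec:small}

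When $N$ is small, one coset gives too few conditions, so we choose $X$ and $Y$ with $XY^{-1}$ covering most of $R$. The standard method of covering by random translates suffices.

\begin{lemma}\label{lem:cover}
Let $Q$ be a group of order $b\ge2$ and let $k:=\lceil\sqrt{2b}\,\rceil$. There exist $U,V\subseteq Q$, each with at most $k$ elements, such that $|UV^{-1}|\ge 64b/75$.
\end{lemma}

\begin{proof}
As $k\le b$, we may fix a subset $U$ of size $k$. Let $V$ consist of $k$ independent uniform elements of $Q$. A given element of $Q$ lies outside $UV^{-1}$ with probability $(1-k/b)^k\le e^{-2}<11/75$. So the expected size of $UV^{-1}$ exceeds $64b/75$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Again we may assume that $R$ is not exceptional. Let $M$ be the group of those elements of $\norm{\Sym(R)}N$ that act on $R/N$ as right multiplications. Then $R\le M$, and $M_1$ consists of the permutations that normalise $N$, fix $1$ and fix each coset of $N$ setwise. So the set to be bounded is $\mathcal S(M)$.

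Write $r:=|R|$. Apply Lemma~\ref{lem:cover} to $Q:=R/N$, and let $X$ and $Y$ be the preimages of $U$ and $V$ in $R$. Then $|XY^{-1}|\ge64r/75$, and each set $gX\cup Y$ is a union of at most $2k$ cosets of $N$, where $k\le\sqrt{2r/|N|}+1$. As $M_1$ fixes these cosets, \eqref{eq:coset} lets us take $m:=|\Aut(N)|\,|N|^{2k}$. Now
$$\log_2m\le(\log_2|N|)^2+2\log_2|N|+2\sqrt{2r}\,\frac{\log_2|N|}{\sqrt{|N|}}\le(\log_2r)^2+3.1\sqrt r,$$
because $\log_2|N|+1\le\log_2r$ and $(\log_2t)/\sqrt t\le 2/(e\ln2)<1.07$ for all $t>0$. Proposition~\ref{prop:count} gives
$$|\mathcal S(M)|\le2^{\mathbf c(R)-\frac r{75}+3.1\sqrt r+\log_2r+(\log_2r)^2}.$$
If $r>10^5$, then $3.1\sqrt r<r/100$ and $\log_2r<r/2000$, and the result follows from $\frac1{75}-\frac1{100}-\frac1{2000}>\frac1{384}$. If $2\le r\le10^5$, then $r\le384(\log_2r)^2$, so the stated bound is at least $2^{\mathbf c(R)}$ and holds trivially.
\end{proof}

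\begin{proof}[Proof of Theorem~\ref{main3}]
We may assume that $|R|\ge2$. The set to be bounded is $\mathcal S(\Sym(R))$. Apply Lemma~\ref{lem:cover} to $Q:=R$, and then Proposition~\ref{prop:count} with $X:=U$, $Y:=V$ and $m:=|R|^{2k}$. This gives $|\mathcal S(\Sym(R))|\le|R|^{2k+1}\,2^{\mathbf c(R)-|R|/75}$, and $2k+1\le3(\sqrt{|R|}+1)$.
\end{proof}

\end{document}
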